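\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\sing}{\operatorname{sing}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}

\begin{document}
\title{A canonical product with nowhere differentiable hairs}
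\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Julia set of $\lambda e^z$ with $0<\lambda<1/e$ is a union of curves, called hairs, which are smooth by a theorem of Viana. Comd\"uhr used Cauchy integrals to construct a function of finite order in the Eremenko--Lyubich class whose hairs are nowhere differentiable. We give a short proof of his theorem by showing that all small real multiples of the canonical product with a zero of multiplicity $2^n$ at $(3/2)^n$, $n\geq 0$, have this property.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\xi$ be an attracting fixed point of an entire function, and let $A(\xi)$ be the set of points whose orbits converge to $\xi$. In many cases the complement of $A(\xi)$ is made up of \textit{hairs}, that is, of images of continuous injective maps $\gamma\colon[0,\infty)\to\C$ with $\gamma(t)\to\infty$ as $t\to\infty$. The point $\gamma(0)$ is the \textit{endpoint} of such a hair. The basic example is the following, where the first assertion is due to Devaney and Krych \cite{DK84} and the second to Viana \cite{Vi88}.

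\begin{thmx}\label{ThmA}
Let $0<\lambda<1/e$ and let $\xi$ be the attracting fixed point of $\lambda e^z$. Then $\C\setminus A(\xi)$ is a union of pairwise disjoint hairs. Away from their endpoints, these hairs are $C^\infty$-curves.
\end{thmx}

The first assertion extends to the \textit{Eremenko--Lyubich class} $\B$. A transcendental entire function $f$ belongs to $\B$ if the set $\sing(f^{-1})$ of its critical and finite asymptotic values is bounded. The next statement is a special case of results of Bara\'nski \cite[Theorem C]{Bar07} and of Rottenfu{\ss}er, R\"uckert, Rempe and Schleicher \cite[Theorem 5.10]{RRRS11}.

\begin{thmx}\label{ThmB}
Suppose that $f\in\B$ has finite order. If $\lambda\in\R\setminus\{0\}$ is sufficiently close to $0$, then $\lambda f$ has exactly one attracting fixed point $\xi$, and $\C\setminus A(\xi)$ is the union of uncountably many pairwise disjoint hairs.
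\end{thmx}

Comd\"uhr \cite[Theorem 1.1]{Co19} proved that the second assertion does not extend: there is a function as in Theorem \ref{ThmB} all of whose hairs are \textit{nowhere differentiable}. This means that a parametrization $\gamma\colon[0,\infty)\to\C$ of a hair never has a non-zero derivative, not even at the endpoint. Our purpose is to give a simple proof of his theorem, in the following explicit form.

\begin{thm}\label{Main}
Let $a=3/2$. The function
\begin{equation}\label{eq:f}
f(z)=\prod_{n=0}^\infty\left(\left(1-\frac{z}{a^n}\right)e^{z/a^n}\right)^{2^n}
\end{equation}
belongs to $\B$ and has finite order. If $\lambda\in\R\setminus\{0\}$ is sufficiently close to $0$ and $\xi$ is the attracting fixed point of $\lambda f$, then no continuous curve $\gamma\colon[0,1]\to\C\setminus A(\xi)$ has a non-zero one-sided derivative at $0$. In particular, $\C\setminus A(\xi)$ consists of nowhere differentiable hairs.
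\end{thm}

As in \cite{Co19}, we use the logarithmic change of variable and Koebe's theorem to pass between small and large scales. A curve with a non-zero derivative is magnified by the iterates to an almost straight curve, and this has to be ruled out. Comd\"uhr does so by designing a strongly winding tract and realizing it by a Cauchy integral, which he then has to estimate. Here no tract is prescribed. We only use that $\arg f$ varies by at most $\pi$ along a hair. The function $\log f$ is asymptotically self-similar, and the reflection principle shows that the imaginary part of its scaling limit has no straight level curve off the real axis.

Two remarks place the argument and the result in context.

\begin{remark}
Magnifying a tangent by means of the dynamics is an idea of Fatou \cite[\S43]{Fa20}. Scaling limits of $\log\abs{f}$ are a standard tool in function theory, see \cite{Az09}. The way in which we check that a product with positive zeros lies in $\B$ is also known, see for instance \cite[Lemma 4.6]{Cui16}. Apart from Theorem \ref{ThmB}, which supplies the hairs here as it does in \cite{Co19}, we rely only on the classical results in Section \ref{Prelim}. Our bound for $\lambda$ comes from a compactness argument and is not explicit.
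\end{remark}

\begin{remark}
In all three theorems $\C\setminus A(\xi)$ is the Julia set. Kisaka and Shishikura \cite{KS11} extended Viana's theorem to functions $Pe^Q$ with polynomials $P$ and $Q$. Cui, Huang and Wang \cite{CHW26} recently showed that the hairs in Theorem \ref{ThmA} are not analytic, apart from the real hair and its iterated preimages. They also report a construction of hairs of prescribed dimension by Cui, Mart\'i-Pete, Pardo-Sim\'on and Rempe. More background is given in the survey \cite{BR25}.
\end{remark}

\section{Preliminaries}\label{Prelim}

We write $D(z,r)$ for the open disc with centre $z$ and radius $r$, and $\HH$ for the half-plane $\{w:\Re w>0\}$. An entire function $f$ has \textit{finite order} if there are $C,\rho>0$ with $\log\abs{f(z)}\leq C\abs{z}^\rho$ for large $\abs{z}$. For the first lemma see \cite[Chapter 5]{GO08}.

\begin{lem}[Denjoy--Carleman--Ahlfors]\label{DCA}
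An entire function of finite order has only finitely many asymptotic values.
\end{lem}

\begin{lem}[Koebe]\label{Koebe}
Let $G$ be univalent in $D(0,r)$ with $G(0)=0$ and $G'(0)=1$. Then the image of $G$ contains $D(0,r/4)$, and
\[
\abs{G(z)-z}\leq 10\abs{z}^2/r\quad\text{for }\abs{z}\leq r/2.
\]
\end{lem}

\begin{proof}
The first assertion is the one-quarter theorem, and the growth theorem gives $\abs{G(z)}\leq\abs{z}(1-\abs{z}/r)^{-2}$; see \cite[Section 1.3]{Po92}. Hence the holomorphic function $(G(z)-z)/z^2$ has modulus at most $10/r$ for $\abs{z}=r/2$, and the maximum principle applies.
\end{proof}

The next result is taken from \cite[Section 2]{EL92}.

\begin{lem}[Logarithmic change of variable]\label{LogChange}
Let $g\in\B$ be such that $D(0,1/2)$ contains $g(0)$ and $\sing(g^{-1})$, and put $\T=\{w:\abs{g(e^w)}>1\}$. There is a holomorphic function $F\colon\T\to\HH$ with $e^{F(w)}=g(e^w)$ which maps each component of $\T$ conformally onto $\HH$.
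\end{lem}

\begin{defn}[Almost straight curves]
A continuous curve $\sigma\colon[0,1]\to\C$ is \textit{$\eps$-straight} if there is $c\in\C$ with $\abs{c}=1$ such that $\abs{\sigma(s)-\sigma(0)-cs}\leq\eps$ for all $s\in[0,1]$.
\end{defn}

\section{Construction of the function and its scaling limit}

Put $\ell(z)=z+\Log(1-z)$, where $\Im\Log\in(-\pi,\pi]$ and $\Log 0=-\infty$. Then $\ell(z)=O(\abs{z}^2)$ as $z\to0$ and $\ell(z)=O(\abs{z})$ as $z\to\infty$. With $a=3/2$ we define
\[
L(z)=\sum_{n\geq0}2^n\ell(z/a^n)\qquad\text{and}\qquad U(z)=\sum_{n\in\Z}2^n\ell(z/a^n).
\]
The $n$-th term is $O((8/9)^n)$ as $n\to+\infty$, uniformly on bounded sets, and $O((3/4)^{\abs{n}})$ as $n\to-\infty$, uniformly on compact subsets of $\C\setminus\{0\}$. Consequently the product \eqref{eq:f} defines an entire function $f=e^L$, which is transcendental because its zeros are the points $a^n$, $n\geq 0$. Moreover, $L$ and $U$ are holomorphic in $\C\setminus\R$, and $\Re U$ is continuous as a map from $\C\setminus\{0\}$ to $[-\infty,\infty)$. Shifting the index, and summing the terms with $n<0$, we find that
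\begin{equation}\label{eq:scaling}
U(az)=2U(z)\qquad\text{and}\qquad L(z)=U(z)+O(\abs{z})\quad\text{as }z\to\infty.
\end{equation}

\begin{lem}\label{ClassB}
The function $f$ has finite order and belongs to $\B$. For some $\delta>0$ it is bounded on the double sector $S=\{z:\abs{\Im z}\leq\delta\abs{z}\}$.
\end{lem}

\begin{proof}
We first show that $\Re U(x)<0$ for real $x\neq0$. For $x<0$ every term of the series is negative. For $x>0$ we may assume by \eqref{eq:scaling} that $1/a\leq x<1$. We have $\ell(t)<-t^2/2$ for $0<t<1$, and $\Re\ell(t)=t+\log(t-1)\leq 2t-2$ for $t\geq1$. Therefore
\begin{align*}
\Re U(x)&<-\frac{x^2}{2}\sum_{n\geq0}\Big(\frac89\Big)^n+\sum_{k\geq1}\frac{2a^kx-2}{2^k}\\
&=-\frac92x^2+6x-2=-\frac12(3x-2)^2\leq0.
\end{align*}

Define $\rho>1$ by $a^\rho=2$ and put $h(z)=\abs{z}^{-\rho}\Re U(z)$. Then $h(az)=h(z)$, and $h$ is continuous on the compact annulus $1\leq\abs{z}\leq a$ and negative at its real points. So $h$ is bounded above, and $h\leq-\delta$ on $S\setminus\{0\}$ if $\delta$ is small. By \eqref{eq:scaling},
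\[
\log\abs{f(z)}=(h(z)+o(1))\abs{z}^\rho\quad\text{as }z\to\infty.
\]
Thus $f$ has finite order and is bounded on $S$.

For $z\notin\R$ we have
\[
\Im\frac{f'(z)}{f(z)}=\Im\sum_{n\geq0}2^n\Big(\frac1{a^n}+\frac1{z-a^n}\Big)=-\Im z\sum_{n\geq0}\frac{2^n}{\abs{z-a^n}^2}\neq0.
\]
Hence all critical points lie in $\R\subset S$, and the critical values form a bounded set. Lemma \ref{DCA} now gives $f\in\B$.
\end{proof}

The following lemma is the source of the non-differentiability.

\begin{lem}\label{Reflection}
Let $w_0,c\in\C$ with $c\neq0$, and suppose that $e^{w_0+cs}\notin\R$ for all $s\in[0,1]$. Then $s\mapsto\Im U(e^{w_0+cs})$ is not constant on $[0,1]$.
\end{lem}

\begin{proof}
Where $e^w\notin\R$, the derivative of $U(e^w)$ is
\[
Q(w)=\sum_{n\in\Z}\frac{2^ne^{2w}}{a^n(e^w-a^n)}.
\]
Since $a<2<a^2$, this series defines a meromorphic function in $\C$. Its poles are the points of the sets $P_n=n\log a+2\pi i\Z$, $n\in\Z$, and the residue at each point of $P_n$ is $2^n$.

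If the lemma fails, then $q(s)=cQ(w_0+cs)$ is real on $[0,1]$, and so $q(\overline{s})=\overline{q(s)}$ throughout $\C$. The residue of $q$ at $s$ equals that of $Q$ at $w_0+cs$. Hence the reflection in the line $w_0+c\R$ takes each pole of $Q$ to a pole with the same residue; in other words, it preserves every $P_n$. It thus preserves more than one vertical line, so its axis is horizontal. It therefore sends $0\in P_0$ to $2i\Im w_0$, and we obtain $\Im w_0\in\pi\Z$. This contradicts $e^{w_0}\notin\R$.
\end{proof}

Compactness turns this into a statement about $f$.

\begin{lem}\label{Crossing}
There is $\eps\in(0,1)$ with the following property. If $\sigma$ is an $\eps$-straight curve such that $\Re\sigma(0)\geq1/\eps$ and $e^\sigma$ does not meet $S$, then $f(e^{\sigma(s)})\in\R$ for some $s\in[0,1]$.
\end{lem}

\begin{proof}
Otherwise there is, for each $j\geq2$, a counterexample $\sigma_j$ with $\eps=1/j$. Adding a multiple of $2\pi i$, we may assume that $\abs{\Im\sigma_j(0)}\leq\pi$. Choose integers $N_j\to\infty$ such that the curves $\tau_j=\sigma_j-N_j\log a$ have bounded initial points. After passing to a subsequence, $\tau_j(s)\to w_0+cs$ uniformly on $[0,1]$, where $\abs{c}=1$. The curves $e^{\tau_j}=a^{-N_j}e^{\sigma_j}$ avoid $S$, so their limit $e^{w_0+cs}$ avoids $\R$. By \eqref{eq:scaling},
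\[
2^{-N_j}L(e^{\sigma_j(s)})=U(e^{\tau_j(s)})+O\big((a/2)^{N_j}\big)\to U(e^{w_0+cs}).
\]
As $f(e^{\sigma_j})$ is never real, the continuous function $\Im L(e^{\sigma_j})$ omits $\pi\Z$ and thus varies by at most $\pi$. It follows that $\Im U(e^{w_0+cs})$ is constant, contrary to Lemma \ref{Reflection}.
\end{proof}

\section{Proof of Theorem \ref{Main}}

\begin{proof}[Proof of Theorem \ref{Main}]
The first assertion is contained in Lemma \ref{ClassB}. Take $\eps$ from Lemma \ref{Crossing} and put $r=320/\eps$. Let $\lambda\in\R\setminus\{0\}$ be so close to $0$ that Theorem \ref{ThmB} applies to $g=\lambda f$, that $\sing(g^{-1})\subset D(0,1/2)$, and that
\begin{equation}\label{eq:small}
\abs{g}<1/2\quad\text{on}\quad K=\overline{D(0,e^r)}\cup S.
\end{equation}
Then $g$ maps $D(0,1)$ into $D(0,1/2)$, so $D(0,1)$ lies in the basin of an attracting fixed point, which must be $\xi$. Hence $K\subset A(\xi)$.

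Let $F\colon\T\to\HH$ be as in Lemma \ref{LogChange} and put $X=\{w:e^w\notin A(\xi)\}$. Since $\C\setminus A(\xi)$ is invariant under $g$ and disjoint from $K$, we have $X\subset\T$ and $F(X)\subset X$. By \eqref{eq:small},
\begin{equation}\label{eq:T}
\T\subset\{w:\Re w>r,\ \Im w\notin\pi\Z\}\subset\HH.
\end{equation}

Let $w\in X$ and $n\geq1$. As $\T\subset\HH$, we can compose inverse branches of $F$ along the orbit of $w$ to get a univalent map $\phi\colon\HH\to\T$ with $F^n\circ\phi=\operatorname{id}$ and $\phi(F^n(w))=w$. We apply the one-quarter theorem to $\phi$ on $D(F^n(w),r)\subset\HH$ and see that $F^n$ is defined and univalent in the disc
\begin{equation}\label{eq:disc}
D\Big(w,\frac{r}{4\abs{(F^n)'(w)}}\Big)\subset\T.
\end{equation}
By \eqref{eq:T} this disc has radius at most $\pi/2$. For $n=1$ this gives, as in \cite[Lemma 1]{EL92}, that $\abs{F'}\geq r/(2\pi)>2$ on $X$.

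Suppose now that a continuous curve $\gamma\colon[0,1]\to\C\setminus A(\xi)$ has a non-zero derivative at $0$. Write $\gamma=e^\Gamma$ with a continuous $\Gamma\colon[0,1]\to X$. Then
\[
\Gamma(t)=w+bt+o(t)\quad\text{as }t\to0,
\]
where $w\in X$ and $b\neq0$. Put $d_n=(F^n)'(w)$ and $t_n=1/\abs{bd_n}$, so that $c_n=bd_nt_n$ has modulus $1$. Since $\abs{d_n}\geq2^n$, we have $t_n\to0$. We can therefore fix $n$ so large that $t_n\leq 1$ and that $\zeta(s)=d_n(\Gamma(t_ns)-w)$ satisfies
\begin{equation}\label{eq:tangent}
\abs{\zeta(s)-c_ns}\leq\eps/2\quad\text{for }s\in[0,1].
\end{equation}
In particular $\abs{\zeta(s)}\leq2\leq r/8$. By \eqref{eq:disc}, the function $G(z)=F^n(w+z/d_n)-F^n(w)$ is univalent in $D(0,r/4)$, with $G(0)=0$ and $G'(0)=1$. Lemma \ref{Koebe} yields
\begin{equation}\label{eq:distortion}
\abs{G(\zeta(s))-\zeta(s)}\leq160/r=\eps/2.
\end{equation}
By \eqref{eq:tangent} and \eqref{eq:distortion}, the curve
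\[
\sigma(s)=F^n(\Gamma(t_ns))=F^n(w)+G(\zeta(s)),\qquad s\in[0,1],
\]
is $\eps$-straight. It lies in $X$, so $\Re\sigma(0)>r>1/\eps$ and $e^\sigma$ does not meet $S$. Lemma \ref{Crossing} provides an $s$ with $g(e^{\sigma(s)})\in\R\subset A(\xi)$, which contradicts $\sigma(s)\in X$.

Finally, $\C\setminus A(\xi)$ consists of hairs by Theorem \ref{ThmB}. If a parametrization $\gamma$ of one of them had a non-zero derivative at some $t_0\geq0$, then $t\mapsto\gamma(t_0+t)$ would be a curve of the kind just excluded. Hence every hair is nowhere differentiable.
\end{proof}

\begin{thebibliography}{RRRS11}

\bibitem[Az09]{Az09}
V.~Azarin, \emph{Growth theory of subharmonic functions}, Birkh\"auser, Basel, 2009.

\bibitem[Bar07]{Bar07}
K.~Bara\'nski, \emph{Trees and hairs for some hyperbolic entire maps of finite order}, Math. Z. \textbf{257} (2007), 33--59.

\bibitem[BR25]{BR25}
W.~Bergweiler and L.~Rempe, \emph{The escaping set in transcendental dynamics}, arXiv:2507.11370.

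\bibitem[Co19]{Co19}
P.~Comd\"uhr, \emph{Nowhere differentiable hairs for entire maps}, Math. Z. \textbf{292} (2019); arXiv:1803.05679.

\bibitem[Cui16]{Cui16}
W.~Cui, \emph{Lebesgue measure of escaping sets of entire functions}, arXiv:1608.04600.

\bibitem[CHW26]{CHW26}
W.~Cui, J.~Huang and L.~Wang, \emph{Non-analyticity of hairs of exponential maps}, arXiv:2609.32703.

\bibitem[DK84]{DK84}
R.~L.~Devaney and M.~Krych, \emph{Dynamics of $\exp(z)$}, Ergodic Theory Dynam. Systems \textbf{4} (1984), 35--52.

\bibitem[EL92]{EL92}
A.~E.~Eremenko and M.~Yu.~Lyubich, \emph{Dynamical properties of some classes of entire functions}, Ann. Inst. Fourier (Grenoble) \textbf{42} (1992), 989--1020.

\bibitem[Fa20]{Fa20}
P.~Fatou, \emph{Sur les \'equations fonctionnelles (troisi\`eme m\'emoire)}, Bull. Soc. Math. France \textbf{48} (1920), 208--314.

\bibitem[GO08]{GO08}
A.~A.~Goldberg and I.~V.~Ostrovskii, \emph{Value distribution of meromorphic functions}, Transl. Math. Monogr. 236, Amer. Math. Soc., Providence, RI, 2008.

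\bibitem[KS11]{KS11}
M.~Kisaka and M.~Shishikura, \emph{Smoothness of hairs for some transcendental entire functions}, RIMS K\^oky\^uroku \textbf{1762} (2011).

\bibitem[Po92]{Po92}
Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, Berlin, 1992.

\bibitem[RRRS11]{RRRS11}
G.~Rottenfu{\ss}er, J.~R\"uckert, L.~Rempe and D.~Schleicher, \emph{Dynamic rays of bounded-type entire functions}, Ann. of Math. (2) \textbf{173} (2011), 77--125.

\bibitem[Vi88]{Vi88}
M.~Viana da Silva, \emph{The differentiability of the hairs of $\exp(Z)$}, Proc. Amer. Math. Soc. \textbf{103} (1988), 1179--1184.

\end{thebibliography}

\end{document}
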